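\documentclass[letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\NEbar}{\overline{\mathrm{NE}}}
\newcommand{\Kbar}{\overline{K}{}^{+}}
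\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Positivity of the Miyaoka class]{Positivity of the Miyaoka class on threefolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the class $3c_2-c_1^2$ of a smooth projective threefold of general type, minimal or not, is big unless it vanishes on a nef class of square zero. Such a class is unique up to scale. The proof rests on an instability theorem: on a non-uniruled threefold, either Yau's inequality holds for every polarization, or all of its failures are caused by one and the same foliation by curves.
\end{abstract}

\maketitle

\section{Introduction}

The Bogomolov--Miyaoka--Yau inequality for surfaces has two descendants in dimension three. By Yau \cite{Yau}, a smooth threefold $X$ with ample canonical divisor satisfies
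\begin{equation}\label{eq:Yau}
\big(8c_2(X)-3c_1^2(X)\big)\cdot K_X\geq 0 .
\end{equation}
By Miyaoka \cite{Mi87}, if $K_X$ is nef, then
\begin{equation}\label{eq:Miyaoka}
\big(3c_2(X)-c_1^2(X)\big)\cdot H\geq 0
\end{equation}
for every ample divisor $H$. We write
\[
\m(X):=3c_2(X)-c_1^2(X)\in \N_1(X)
\]
and call this the \emph{Miyaoka class}. Thus \eqref{eq:Miyaoka} says that $\m(X)$ is a limit of effective $1$-cycles, while \eqref{eq:Yau} is the stronger estimate $\m(X)\cdot H\geq\frac18K_X^2\cdot H$ for the single polarization $H=K_X$. Rousseau and Taji \cite{RT22} extended \eqref{eq:Miyaoka} to non-uniruled varieties, at the cost of an error term that comes from a Zariski decomposition.

These results leave two questions open. Is $\m(X)$ represented by an effective cycle, rather than by a limit of such cycles? And what prevents Yau's estimate from holding for all polarizations? This article addresses both, with no minimality assumption. All varieties are defined over $\bC$.

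A class of $1$-cycles is called \emph{big} if it lies in the interior of the Mori cone. A big rational class is \emph{$\bQ$-effective}, that is, a non-negative rational combination of classes of curves.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective threefold of general type. Then $\m(X)$ is pseudo-effective, and exactly one of the following holds.
\begin{enumerate}
\item\label{item:big} The class $\m(X)$ is big, and hence $\bQ$-effective.
\item\label{item:ray} The nef real classes $D$ with $\m(X)\cdot D=0$ form a single ray. They satisfy $D^2\equiv0$, and the ray is spanned by the positive part $P_\sigma(K_\sF)$ of the canonical divisor of a foliation by curves $\sF$.
\end{enumerate}
Case \eqref{item:ray} occurs with a semiample class on the ray if and only if $X$ has a fibration over a curve whose general fibers are ball quotient surfaces. In that case $\m(X)$ is again $\bQ$-effective.
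\end{theorem}

In particular $\m(X)$ is big whenever the cubic intersection form on $\N^1(X)$ has no real singular point. We do not prove that the ray in \eqref{item:ray} always contains a semiample class. This is the only thing missing for the $\bQ$-effectivity of $\m(X)$ on all threefolds of general type; see \S\ref{subsect:final}.

Theorem~\ref{thm:main} follows from a statement about all non-uniruled threefolds, which answers the second question. For an ample class $H$ we denote by $\Kbar_H(X)$ the cone of classes $x\in\N^1(X)$ with $x^2\cdot H\geq0$ and $x\cdot H^2\geq0$.

\begin{theorem}\label{thm:main2}
Let $\mu\colon X'\to X$ be a birational morphism of smooth projective threefolds. Assume that $\mu^*K_X\equiv P+N$, where $P$ is a nef $\bQ$-divisor and $N$ is an effective $\bQ$-divisor. Then either the inequality
\begin{equation}\label{eq:MY}
\m(X)\cdot H\geq\tfrac18\,P^2\cdot\mu^*H
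\end{equation}
holds for every ample class $H$ on $X$, or there is a unique foliation by curves $\sF$ on $X$ such that
\begin{equation}\label{eq:small}
4K_X-12K_\sF-\mu_*P\in\Kbar_H(X)
\end{equation}
for every ample class $H$ that violates \eqref{eq:MY}. All such $H$ satisfy
\begin{equation}\label{eq:MY2}
\m(X)\cdot H\geq\tfrac14\,\mu_*P\cdot P_\sigma(K_\sF)\cdot H .
\end{equation}
\end{theorem}

If $X$ is of general type, one may take for $P$ the pullback of the canonical divisor of a minimal model. The right-hand side of \eqref{eq:MY} is then at least $\frac18\vol(K_X)^{2/3}(H^3)^{1/3}$. The two extreme choices $N=0$ and $P=0$ give the following.

\begin{corollary}\label{cor:main}
Let $X$ be a smooth projective threefold.
\begin{enumerate}
\item\label{item:nef} If $K_X$ is nef, then either $8c_2(X)-3c_1^2(X)$ is pseudo-effective, or there is a unique foliation by curves $\sF$ with $K_X-4K_\sF\in\Kbar_H(X)$ for every ample $H$ on which $8c_2(X)-3c_1^2(X)$ is negative.
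\item\label{item:psef} If $X$ is not uniruled, then $\m(X)$ is pseudo-effective.
\end{enumerate}
\end{corollary}

The constant $4$ in \eqref{item:nef} cannot be increased (Example~\ref{ex:product}), and \eqref{item:psef} is false in dimension four (Example~\ref{ex:four}).

\subsection{General strategy of the proof}
Suppose for simplicity that $K_X=P$ is nef. Simpson \cite{Sim} derived \eqref{eq:Yau} from the stability of the Higgs bundle $\Omega^1_X\oplus\sO_X$. We use this bundle in the opposite direction. If \eqref{eq:MY} fails for $H$, the bundle has negative discriminant, so it is unstable in the strong sense of Bogomolov. The destabilizing subsheaf comes from a subsheaf of $\Omega^1_X$ of rank two, that is, from a foliation by curves.

The main observation is that this foliation is independent of $H$. Each foliation accounts for an open set of polarizations. Two different foliations cannot account for the same polarization, because their conormal sheaves would meet in a subsheaf of $\Omega^1_X$ of rank one that is too positive. As the polarizations violating \eqref{eq:MY} form a convex set, only one foliation occurs.

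An estimate on hyperplane sections now gives \eqref{eq:MY2}. Since $\sF$ is fixed, this estimate is linear in $H$ and extends to the boundary of the ample cone, including its irrational points. Finally, we show that $P_\sigma(K_\sF)\not\equiv0$ on a variety of general type, and Theorem~\ref{thm:main} follows from the Hodge index theorem. When $K_X$ is not nef, we replace the summand $\sO_X$ by $\sO(N/3)$ on a suitable cover.

\subsection{Related results}
Miyaoka \cite{Mi84} introduced the Zariski decomposition into Chern class inequalities for surfaces. Corollary~\ref{cor:main}\eqref{item:psef} is the three-dimensional case, without boundary, of an inequality stated by Lu and Miyaoka \cite{LM}. Rousseau and Taji point to gaps in its proof and pose it as a question in \cite[\S4.3]{RT22}. They treat threefolds with movable canonical divisor in \cite{RT16}. Here the corollary is a by-product, and our concern is strict positivity on the closed nef cone. Minimal threefolds attaining equality in \eqref{eq:Miyaoka} for an ample class were studied by Peternell and Wilson \cite{PW}. Inequalities of Yau's type for minimal varieties, and their equality cases, can be found in \cite{GKPT} and \cite{Mul}. Recent extensions of Miyaoka's theorem to singular and non-projective varieties include \cite{IJZ} and \cite{La26}. Bogomolov instability for Higgs sheaves, and its use for Chern class inequalities, go back to Langer \cite{La02}.

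\section{Preliminaries}\label{sect:prelim}

In this section we fix notation and collect the results that we quote. The spaces $\N^1$ and $\N_1$ have real coefficients, and ample classes are allowed to be real.

\subsection{Cones of divisors and positive parts}\label{subsect:cones}
Let $Y$ be a smooth projective variety of dimension $n\geq2$ and $H$ an ample class. By the Hodge index theorem, the form $(x,y)\mapsto x\cdot y\cdot H^{n-2}$ on $\N^1(Y)$ is non-degenerate with exactly one positive direction. Its positive cone is
\[
K^+_H(Y):=\{x\in\N^1(Y)\mid x^2\cdot H^{n-2}>0,\ x\cdot H^{n-1}>0\}.
\]
The closure $\Kbar_H(Y)$ is self-dual and contains the nef cone. Two non-zero classes in $\Kbar_H(Y)$ are orthogonal only if they are proportional and isotropic.

For a pseudo-effective divisor $L$ we write $L=P_\sigma(L)+N_\sigma(L)$ for Nakayama's decomposition \cite[Chap.~III, \S1]{Nak}. The negative part $N_\sigma(L)=\sum\sigma_\Gamma(L)\,\Gamma$ is an effective $\bR$-divisor. The functions $\sigma_\Gamma$ depend only on the numerical class, and are homogeneous and lower semicontinuous on the pseudo-effective cone. If $L$ is big, $\sigma_\Gamma(L)$ is the infimum of the coefficients of $\Gamma$ in the effective $\bR$-divisors numerically equivalent to $L$.

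The class of $P_\sigma(L)$ is \emph{movable}: it is a limit of positive multiples of classes of linear systems without fixed components. The same is true of the birational pushforward of a nef class. A movable class on a threefold is nef on a very general member of any very ample linear system, because such a member contains no curve from the countably many base loci involved.

On a surface, $P_\sigma(L)+N_\sigma(L)$ is the Zariski decomposition, and
\[
\vol(L)=P_\sigma(L)^2\geq L^2.
\]
The volume does not decrease when an effective divisor is added. Moreover $N_\sigma(L+A)\leq N_\sigma(L)$ if $A$ is nef.

\subsection{Subsheaves of the cotangent bundle}
A \emph{foliation by curves} $\sF$ on a smooth projective variety $X$ is a saturated subsheaf $T_\sF=\sO_X(-K_\sF)\subset T_X$ of rank one. Dually, there is an exact sequence
\begin{equation}\label{eq:fol}
0\longrightarrow N^*_\sF\longrightarrow\Omega^1_X\longrightarrow\sI_Z\otimes\sO_X(K_\sF)\longrightarrow0,
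\end{equation}
where $N^*_\sF$ is reflexive and $Z$ has codimension at least two. Every saturated subsheaf of $\Omega^1_X$ of corank one arises in this way. If $K_X$ is pseudo-effective, then so is the determinant of every torsion free quotient of $\Omega^1_X$, by Campana--P\u{a}un \cite{CP}. In particular $K_\sF$ is then pseudo-effective.

\begin{lemma}\label{lem:line}
Let $\sL\subset\Omega^1_Y$ be a subsheaf of rank one and $H$ an ample class. Then $c_1(\sL)$ is not the sum of a class in $K^+_H(Y)$ and the class of an effective $\bQ$-divisor.
\end{lemma}

\begin{proof}
Suppose it is. We may assume that $\sL$ is invertible. Membership of a fixed class in $K^+_H(Y)$ is an open condition on $H$, so we may also assume that $H$ is very ample. Let $S$ be the intersection of $n-2$ general members of $|H|$. Then $\sL|_S$ is big and the map $\sL|_S\to\Omega^1_S$ is non-zero. This contradicts Bogomolov's theorem that invertible subsheaves of $\Omega^1_S$ have Kodaira dimension at most one \cite{Bog}.
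\end{proof}

We will clear denominators by means of the following standard covers.

\begin{lemma}\label{lem:cover}
Let $R_0$ be an effective $\bQ$-divisor on a smooth projective variety $V$. There are a smooth projective variety $Y$, a finite group $\Gamma$ acting on $Y$, and a $\Gamma$-invariant generically finite surjection $\nu\colon Y\to V$, such that $\bC(Y)^\Gamma=\bC(V)$ and $\nu^*R_0$ is integral.
\end{lemma}

\begin{proof}
Choose $k$ such that $kR_0$ is integral, and local equations for $kR_0$ on a finite open cover of $V$. Adjoin the $k$-th roots of these equations to $\bC(V)$. Normalize $V$ in the resulting Galois extension and take an equivariant resolution.
\end{proof}

\subsection{Higgs sheaves and discriminants}
For a torsion free sheaf $\sH$ of rank $r$, set $\Delta(\sH)=2rc_2(\sH)-(r-1)c_1^2(\sH)$. If $\sH'\subset\sH$ is saturated of rank $r'$ with $0<r'<r$, put
\[
\xi(\sH',\sH):=\tfrac1{r'}c_1(\sH')-\tfrac1rc_1(\sH).
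\]
With $\sH''=\sH/\sH'$ and $r''=r-r'$, additivity of the Chern character gives
\begin{equation}\label{eq:Delta}
\frac{\Delta(\sH)}{r}=\frac{\Delta(\sH')}{r'}+\frac{\Delta(\sH'')}{r''}-\frac{rr'}{r''}\,\xi(\sH',\sH)^2 .
\end{equation}
A \emph{Higgs field} is a map $\theta\colon\sH\to\sH\otimes\Omega^1_Y$ with $\theta\wedge\theta=0$. The pair $(\sH,\theta)$ is \emph{$H$-stable} if $\xi(\sH',\sH)\cdot H^{n-1}<0$ for every $\theta$-invariant $\sH'$ as above.

\begin{theorem}[\cite{Sim}, \cite{BS}, \cite{LZZ}]\label{thm:Simpson}
Let $H$ be an ample real class. Every $H$-stable torsion free Higgs sheaf satisfies $\Delta(\sH)\cdot H^{n-2}\geq0$.
\end{theorem}

The inequality holds for reflexive Higgs sheaves and arbitrary K\"ahler classes by the references given. The torsion free case follows, because passing to the double dual preserves stability and does not increase $\Delta\cdot H^{n-2}$.

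\section{Constructing a foliation via Bogomolov instability}\label{sect:fol}

The aim of this section is Proposition~\ref{prop:fol}, which produces the foliation of Theorem~\ref{thm:main2}. We start with the Higgs version of Bogomolov's instability theorem, cf.~\cite{La02}. Since we need it for real polarizations, we include the proof, which follows \cite[Thm.~7.3.3]{HL}.

\begin{lemma}\label{lem:unstable}
Let $(\sH,\theta)$ be a torsion free Higgs sheaf on $Y$ and $H$ an ample class with $\Delta(\sH)\cdot H^{n-2}<0$. Then there is a saturated $\theta$-invariant subsheaf $0\neq\sH'\subsetneq\sH$ with $\xi(\sH',\sH)\in K^+_H(Y)$.
\end{lemma}

\begin{proof}
All subsheaves in this proof are saturated and invariant. We use induction on the rank. In rank one the hypothesis never holds. Suppose that the conclusion fails for $\sH$.

Let $\sH'$ be a subsheaf whose class $\xi=\xi(\sH',\sH)$ satisfies $\xi\cdot H^{n-1}\geq0$. As $\xi\notin K^+_H(Y)$, the Hodge index theorem gives $\xi^2\cdot H^{n-2}\leq0$. By \eqref{eq:Delta}, one of $\sH'$ and $\sH''$ has negative discriminant. By induction it contains a subsheaf, of rank $s$ say, whose class relative to $\sH'$ or $\sH''$ is some $\kappa\in K^+_H(Y)$. In the first case this subsheaf has class $\xi+\kappa$ relative to $\sH$. In the second case its preimage in $\sH$ has class
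\[
\frac{r'(1-s/r'')\,\xi+s\,\kappa}{r'+s}.
\]
Either way we have found a subsheaf of $\sH$ with class in $\bR_{>0}\,\xi+K^+_H(Y)$.

By Theorem~\ref{thm:Simpson} a subsheaf $\sH'$ as above exists. Iterating, we obtain subsheaves with classes $\xi_1,\xi_2,\ldots$ such that
\[
\xi_j\cdot H^{n-1}>0,\qquad\xi_j^2\cdot H^{n-2}\leq0,\qquad\xi_k\in\bR_{>0}\,\xi_j+K^+_H(Y)\quad\text{for }k>j.
\]
These classes are pairwise distinct, since no real multiple of $\xi_j$ lies in $K^+_H(Y)$.

Choose a basis $A_1,\ldots,A_\rho$ of $\N^1(Y)$ consisting of ample classes so close to $H$ that $\xi_1\cdot A_i\cdot H^{n-2}>0$. Then all the numbers $\xi_j\cdot A_i\cdot H^{n-2}$ are positive. They are also bounded above, because slopes of subsheaves of $\sH$ are bounded above. So the integral classes $r!\,\xi_j$ lie in a bounded set, a contradiction.
\end{proof}

\begin{proposition}\label{prop:Higgs}
Let $Y$ be smooth and projective of dimension $n\geq2$, and let $\sE\subset\Omega^1_Y$ be a locally free subsheaf of rank $n$. Assume that $c_1(\sE)\equiv G+nR$, where $G$ is nef and $R$ is an effective integral divisor. If $H$ is an ample class with
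\[
(n+1)\,\Delta(\sE)\cdot H^{n-2}<G^2\cdot H^{n-2},
\]
then there is a saturated subsheaf $\sV\subset\sE$, of rank $r$ with $2\leq r\leq n-1$, such that
\[
\xi_\sV:=\frac{c_1(\sV)-rR}{r+1}-\frac{G}{n+1}\in K^+_H(Y).
\]
\end{proposition}

\begin{proof}
Let $s_R$ be the canonical section of $\sO_Y(R)$. On $\sH=\sE\oplus\sO_Y(R)$ define the Higgs field $\theta(\alpha,t)=(0,s_R)\otimes\alpha$. By \eqref{eq:Delta},
\[
n\,\Delta(\sH)\equiv(n+1)\,\Delta(\sE)-G^2 .
\]
So Lemma~\ref{lem:unstable} applies and gives a subsheaf $\sH'$. Being non-zero and invariant, $\sH'$ meets $\sO_Y(R)$ non-trivially. Being saturated, it contains $\sO_Y(R)$. Hence $\sH'=\sV\oplus\sO_Y(R)$, where $\sV\subset\sE$ is saturated of rank $r<n$, and $\xi(\sH',\sH)=\xi_\sV$.

If $r=0$, then $-G\in K^+_H(Y)$, which is impossible for nef $G$. If $r=1$, then $c_1(\sV)=\big(2\xi_\sV+\frac2{n+1}G\big)+R$, contrary to Lemma~\ref{lem:line}.
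\end{proof}

For $n=2$ no rank is allowed, and we recover an inequality of Miyaoka \cite[Rk.~4.18]{Mi84}.

\begin{corollary}\label{cor:surface}
Let $S$ be a smooth projective surface and $\sW\subset\Omega^1_S$ a locally free subsheaf of rank two with pseudo-effective determinant. Then
\[
3\Delta(\sW)\geq\vol(c_1(\sW)).
\]
\end{corollary}

\begin{proof}
Take $\nu\colon Y\to S$ as in Lemma~\ref{lem:cover} for $R_0=\frac12N_\sigma(c_1(\sW))$. Apply Proposition~\ref{prop:Higgs} to $\nu^*\sW\subset\Omega^1_Y$, with $G=\nu^*P_\sigma(c_1(\sW))$ and $R=\nu^*R_0$.
\end{proof}

\subsection{Independence of the polarization}

\begin{proposition}\label{prop:fol}
In the setting of Theorem~\ref{thm:main2}, assume that some ample class violates \eqref{eq:MY}. Then there is a foliation by curves $\sF$ on $X$ which satisfies \eqref{eq:small} for every ample class $H$ violating \eqref{eq:MY}.
\end{proposition}

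\begin{proof}
Apply Lemma~\ref{lem:cover} to $\frac13N$ to get $\nu\colon Y\to X'$ and $\Gamma$. Put
\[
\pi=\mu\circ\nu,\qquad\sE=\pi^*\Omega^1_X\subset\Omega^1_Y,\qquad G=\nu^*P,\qquad R=\tfrac13\nu^*N .
\]
Then $c_1(\sE)\equiv G+3R$ and $\Delta(\sE)=2\pi^*\m(X)$. The set
\[
U:=\{A\in\N^1(Y)\text{ ample}\mid 8\,\pi^*\m(X)\cdot A<G^2\cdot A\}
\]
is convex and $\Gamma$-invariant. Fix an ample class $A_0$ on $Y$. If $H$ violates \eqref{eq:MY}, then $H_\delta:=\pi^*H+\delta A_0$ lies in $U$ for all small $\delta>0$. In particular $U\neq\emptyset$.

\begin{claim}\label{claim:one}
There is exactly one saturated subsheaf $\sV\subset\sE$ of rank two with $\xi_\sV\in K^+_A(Y)$ for some $A\in U$, and it has this property for every $A\in U$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim:one}.}
For each saturated $\sV\subset\sE$ of rank two, the set
\[
U_\sV:=\{A\in U\mid\xi_\sV\in K^+_A(Y)\}
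\]
is open. By Proposition~\ref{prop:Higgs} these sets cover $U$. As $U$ is connected, it suffices to show that they are pairwise disjoint.

Suppose that $A\in U_{\sV_1}\cap U_{\sV_2}$ with $\sV_1\neq\sV_2$. Then $\sV_1+\sV_2$ has rank three, so $c_1(\sV_1+\sV_2)=c_1(\sE)-B$ for an effective divisor $B$. Since $c_1(\sV_i)=3\xi_{\sV_i}+\frac34G+2R$, the rank one sheaf $\sL=\sV_1\cap\sV_2$ has
\[
c_1(\sL)=c_1(\sV_1)+c_1(\sV_2)-c_1(\sE)+B=\big(3\xi_{\sV_1}+3\xi_{\sV_2}+\tfrac12G\big)+(R+B).
\]
The first bracket lies in $K^+_A(Y)$, which contradicts Lemma~\ref{lem:line}. \qed

\smallskip
By uniqueness, $\sV$ is $\Gamma$-invariant. Its generic fiber therefore descends to $X$, where it defines the conormal sheaf of a foliation by curves $\sF$. The sheaves $\sV$ and $\pi^*N^*_\sF$ agree outside $\pi^{-1}(Z)$, with $Z$ as in \eqref{eq:fol}. Hence $\pi_*c_1(\sV)=\deg\pi\cdot(K_X-K_\sF)$. Using $K_X\equiv\mu_*P+\mu_*N$, we get
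\[
\frac{36}{\deg\pi}\,\pi_*\xi_\sV\equiv12(K_X-K_\sF)-8\mu_*N-9\mu_*P\equiv4K_X-12K_\sF-\mu_*P .
\]
Now let $H$ violate \eqref{eq:MY} and let $x\in K^+_H(X)$. For small $\delta>0$, both $\pi^*x$ and $\xi_\sV$ lie in $K^+_{H_\delta}(Y)$, so $\xi_\sV\cdot\pi^*x\cdot H_\delta>0$. Letting $\delta\to0$ gives $\pi_*\xi_\sV\cdot x\cdot H\geq0$. As $\Kbar_H(X)$ is self-dual, this proves \eqref{eq:small}.
\end{proof}

\subsection{Foliations on varieties of general type}
To make use of \eqref{eq:MY2} we need to know that $P_\sigma(K_\sF)$ does not vanish. This can be deduced from Brunella's work on the leafwise Poincar\'e metric \cite{Bru}. We give a direct proof.

\begin{proposition}\label{prop:nonzero}
Let $\sF$ be a foliation by curves on a smooth projective variety $X$ of general type. Then $P_\sigma(K_\sF)\not\equiv0$.
\end{proposition}

\begin{proof}
Suppose that $K_\sF\equiv E$, where $E=N_\sigma(K_\sF)=\sum a_iE_i$ with all $a_i>0$. The sum may be empty. Fix $m$ such that $|mK_X|$ defines a birational map.

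By lower semicontinuity there is $j_0>0$ such that the big divisor $L=mK_X+j_0E$ has $\sigma_{E_i}(L)>0$ for all $i$. We first note the following.
\begin{equation}\label{eq:rigid}
\text{\emph{An $\bR$-divisor $L'\equiv L$ that is effective outside $\supp E$ is effective.}}
\end{equation}
Indeed, take an effective $L''\equiv L$. If $L'$ were not effective, the last effective divisor on the segment from $L''$ to $L'$ would have coefficient zero along some $E_i$. This contradicts $\sigma_{E_i}(L)>0$.

The bundle $\sO_X(K_\sF)$ has a singular Hermitian metric whose curvature is the current of integration over $E$. On $X\setminus\supp E$ this metric is flat. So $T_\sF$ has local holomorphic frames $v$ of norm one there, unique up to constants of modulus one. Near a point of $\supp E$ they have the form $v=\prod z_i^{-a_i}v_0$, where $z_i$ is a local equation of $E_i$ and $v_0$ is a holomorphic generator of $T_\sF$.

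Let $s\in H^0(X,mK_X)$, and let $s_k$ be its $k$-th Lie derivative along $v$. This is a pluricanonical form on $X\setminus\supp E$, well defined up to constants of modulus one. Near $\supp E$ it is the product of $\prod z_i^{-ka_i}$ and a meromorphic form. Fix smooth metrics on $K_X$ and on the bundles $\sO_X(E_i)$, with canonical sections $e_i$. If $s_k\neq0$, put
\[
\varphi_k=\log|s_k|+j_0\sum a_i\log|e_i| .
\]
By the Poincar\'e--Lelong formula, $dd^c\varphi_k=[L_k]-\Theta$. Here $\Theta$ is a smooth form representing $c_1(L)$ and independent of $k$, and $L_k\equiv L$ is an $\bR$-divisor that is effective outside $\supp E$. By \eqref{eq:rigid}, $L_k$ is effective, so $\varphi_k$ is $\Theta$-plurisubharmonic. The $\Theta$-plurisubharmonic functions with supremum zero form a compact subset of $L^1(X)$. Hence for each non-empty open set $V\subset X$ there is a constant $C_V$ with
\begin{equation}\label{eq:sup}
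\sup_X\varphi_k\leq\sup_V\varphi_k+C_V\qquad\text{for all }k .
\end{equation}

Write $\bD_r$ for the disc of radius $r$. Choose a coordinate polydisc $\bD_{2r}\times T$, relatively compact in a chart of $X\setminus\supp E$, with coordinates $(z,t)$ such that $v=\partial/\partial z$. If $s=g(z,t)\,(dz\wedge dt)^{\otimes m}$, where $dt$ is the coordinate volume form of $T$, then $s_k=\partial_z^kg\,(dz\wedge dt)^{\otimes m}$. From \eqref{eq:sup} and the Cauchy estimate we obtain a constant $C$, independent of $k$, with
\[
\sup_{\bD_{2r}\times T}|\partial_z^{k+1}g|\leq C\sup_{\bD_r\times T}|\partial_z^{k+1}g|\leq\frac Cr\sup_{\bD_{2r}\times T}|\partial_z^kg| .
\]
The derivatives $\partial_z^kg$ thus grow at most exponentially in $k$. So the Taylor series of $g$ in $z$ converges on $\bC\times T$.

This holds for every $s$, and $|mK_X|$ is birational. Therefore the inclusion $\bD_{2r}\times T\subset X$ extends to a meromorphic map $\bC\times T\dashrightarrow X$. By Kobayashi--Ochiai \cite[Thm.~2]{KO}, a meromorphic map of rank $\dim X$ to a variety $X$ of general type extends across analytic subsets. Our map therefore extends to $\bP^1\times T$. Then rational curves pass through the general points of an open subset of $X$, and $X$ is uniruled. This is a contradiction.
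\end{proof}

\section{Miyaoka--Yau-type inequalities for arbitrary polarizations}\label{sect:ineq}

We can now prove the results stated in the introduction.

\subsection{The non-uniruled case}
We prove Theorem~\ref{thm:main2}. Assume that \eqref{eq:MY} fails for some ample class, and let $\sF$ be the foliation of Proposition~\ref{prop:fol}. As $K_X$ is pseudo-effective, so is $K_\sF$. Put
\[
Q=\mu_*P,\qquad M=P_\sigma(K_\sF),\qquad f=c_1(N^*_\sF)=K_X-K_\sF,\qquad u=\tfrac12f-K_\sF .
\]
The classes $Q$ and $M$ are movable.

The ample classes violating \eqref{eq:MY} form an open cone, and both sides of \eqref{eq:MY2} are linear in $H$. It is therefore enough to prove \eqref{eq:MY2} for a very ample divisor $H$ in this cone. Let $S\in|H|$ be very general. Then $Q|_S$ and $M|_S$ are nef, and $N_\sigma(K_\sF)|_S$ is effective. The sheaf $\sW=N^*_\sF|_S$ is locally free. It injects into $\Omega^1_S$, because $\sF$ is generically transverse to $S$.

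\subsubsection{Step 1: Reduction to the conormal sheaf}
By \eqref{eq:fol} we have
\[
c_2(X)=c_2(N^*_\sF)+f\cdot K_\sF+[Z],
\]
where $[Z]$ is the effective $1$-cycle defined by $Z$. Substituting $K_X=f+K_\sF$ gives
\[
\m(X)=\tfrac34\Delta(N^*_\sF)-u^2+3[Z].
\]
Consequently
\begin{equation}\label{eq:step1}
\m(X)\cdot H\geq\tfrac34\Delta(\sW)-(u|_S)^2 .
\end{equation}

\subsubsection{Step 2: A volume estimate on $S$}
In this step all classes are restricted to $S$. The class
\[
\eta:=u-\tfrac18Q=\tfrac18(4K_X-12K_\sF-Q)
\]
lies in the closed positive cone of $S$ by \eqref{eq:small}. So $\eta$ and $u$ are pseudo-effective on $S$. Let $u_+$ be the positive part of the Zariski decomposition of $u$ on $S$. Since $Q$ is nef, the negative parts on $S$ satisfy $N_\sigma(u)\leq N_\sigma(\eta)$. Hence $u_+-\frac18Q=\eta-N_\sigma(u)$ is pseudo-effective, and
\[
u_+\cdot M\geq\tfrac18\,Q\cdot M .
\]
Next, $\frac12f=u+K_\sF$ is the sum of the nef class $u_++M$ and an effective divisor. Corollary~\ref{cor:surface} therefore gives
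\[
\tfrac34\Delta(\sW)\geq\vol(\tfrac12f)\geq(u_++M)^2\geq u_+^2+2u_+\cdot M\geq u^2+\tfrac14\,Q\cdot M .
\]
Together with \eqref{eq:step1}, this proves \eqref{eq:MY2}.

\subsubsection{Step 3: Uniqueness}
Let $H$ violate \eqref{eq:MY}. By \eqref{eq:MY2} we have $P^2\cdot\mu^*H>8\,\m(X)\cdot H\geq0$. The divisor $\mu^*Q-P$ is effective by the negativity lemma, so
\[
Q^2\cdot H=\mu^*Q\cdot P\cdot\mu^*H\geq P^2\cdot\mu^*H>0 .
\]
Thus $Q\in K^+_H(X)$. Suppose that two distinct foliations $\sF_1,\sF_2$ satisfy \eqref{eq:small}, and denote the corresponding classes in $\Kbar_H(X)$ by $\kappa_1,\kappa_2$. As in Claim~\ref{claim:one}, the first Chern class of the rank one sheaf $N^*_{\sF_1}\cap N^*_{\sF_2}$ is the sum of an effective divisor and
\[
K_X-K_{\sF_1}-K_{\sF_2}\equiv\big(\tfrac1{12}(\kappa_1+\kappa_2)+\tfrac12Q\big)+\tfrac13\mu_*N .
\]
This contradicts Lemma~\ref{lem:line}, and Theorem~\ref{thm:main2} is proved. \qed

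\begin{proof}[Proof of Corollary~\ref{cor:main}]
For \eqref{item:nef}, take $X'=X$, $P=K_X$ and $N=0$, and note that $\m(X)-\frac18K_X^2=\frac38\big(8c_2(X)-3c_1^2(X)\big)$.

For \eqref{item:psef}, recall that a non-uniruled threefold has non-negative Kodaira dimension, by the theorems of Mori and Miyaoka \cite{Mori}, \cite{Mi88}. So we may take $P=0$. Then both \eqref{eq:MY} and \eqref{eq:MY2} read $\m(X)\cdot H\geq0$.
\end{proof}

\subsection{The general type case}
We prove Theorem~\ref{thm:main}. Write $K_X\equiv P+N$ with $P$ an ample $\bQ$-divisor and $N$ an effective $\bQ$-divisor, and apply Theorem~\ref{thm:main2} with $X'=X$. If \eqref{eq:MY} holds for all $H$, then $\m(X)-\frac18P^2$ is pseudo-effective, so $\m(X)$ is big.

Otherwise we obtain a foliation $\sF$. The class $M=P_\sigma(K_\sF)$ is non-zero by Proposition~\ref{prop:nonzero}. Choose $0<\varepsilon\leq\frac14$ such that $P-8\varepsilon M$ is ample. Each ample class $H$ satisfies \eqref{eq:MY} or \eqref{eq:MY2}, and both imply $\m(X)\cdot H\geq\varepsilon\,P\cdot M\cdot H$. Therefore
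\begin{equation}\label{eq:zeta}
\m(X)=\varepsilon\,P\cdot M+\zeta,\qquad\zeta\in\NEbar(X).
\end{equation}

Suppose that $\m(X)$ is not big. Then there is a non-zero nef class $D$ with $\m(X)\cdot D=0$, and by \eqref{eq:zeta} every such class satisfies $P\cdot M\cdot D=0$. Both $M$ and $D$ are non-zero elements of $\Kbar_P(X)$. So they are proportional and $D^2\cdot P=0$. As $D^2$ is pseudo-effective, $D^2\equiv0$. This is case~\eqref{item:ray}.

Assume that the ray contains a semiample class. Since $D^2\equiv0$, this class defines a fibration $h\colon X\to B$ over a curve, and the ray is spanned by a general fiber $F$. The surface $F$ is of general type, and its normal bundle is trivial. Hence
\begin{equation}\label{eq:fiber}
3c_2(F)-c_1^2(F)=\m(X)\cdot F=0 .
\end{equation}
By \cite{Yau} and \cite{Mi84}, $F$ is a ball quotient. Conversely, if $X$ has a fibration in ball quotient surfaces, the first equality in \eqref{eq:fiber} shows that $\m(X)$ vanishes on the semiample class $F$.

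It remains to prove that $\m(X)$ is $\bQ$-effective in this situation. We have $\zeta\cdot F=0$. If $x$ is $h$-ample, then $x+tF$ is ample for $t\gg0$, so $\zeta\cdot x\geq0$. It follows that $\zeta$ is non-negative on all $h$-nef classes. In other words, $\zeta\in\NEbar(X/B)\subset\N_1(X/B)$.

Next, let $x$ be $h$-nef with $x\cdot P\cdot F=0$. Then $x\cdot P\cdot F'=0$ for every component $F'$ of every fiber. A nef class on a surface that is orthogonal to an ample class is numerically trivial, so $x$ is numerically trivial over $B$. Hence $P\cdot F$, and with it $P\cdot M$, lies in the interior of $\NEbar(X/B)$. By \eqref{eq:zeta} the same holds for the rational class $\m(X)$. So $\m(X)$ is a positive rational combination of curves contracted by $h$. \qed

\subsection{Concluding remarks}\label{subsect:final}
Ball quotient threefolds satisfy $\m(X)=\frac18K_X^2$, so they attain equality in \eqref{eq:MY} for every $H$. The next example shows that \eqref{eq:small} is sharp as well.

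\begin{example}\label{ex:product}
Let $X=S\times C$, where $S$ is a ball quotient surface and $C$ is a curve of genus at least two. Then $\m(X)=K_S\cdot K_C$, and we are in case \eqref{item:ray} of Theorem~\ref{thm:main}. Take $P=K_X$ and $H=K_S+tK_C$, and put $d=K_S^2\cdot K_C$. Then $\m(X)\cdot H=d$ and $P^2\cdot H=(t+2)d$. So \eqref{eq:MY} fails exactly when $t>6$. The foliation is given by the projection to $S$, with $K_\sF=K_C$, and
\[
(K_X-aK_\sF)^2\cdot H=(t+2-2a)\,d .
\]
This is non-negative for all $t>6$ if and only if $a\leq4$.
\end{example}

The absence of a negative error term is special to dimension three.

\begin{example}\label{ex:four}
Let $W$ be the weighted blow-up of a point on an abelian fourfold, with weights $(w_i)=(7,8,9,11)$ and exceptional divisor $E$. It has isolated quotient singularities, and its total orbifold Chern class is $(1+E)\prod(1-w_iE)$. Therefore
\[
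3c_2-c_1^2=\tfrac12\Big(\big(\textstyle\sum w_i-1\big)^2-3\big(1+\sum w_i^2\big)\Big)E^2=104\,E^2 .
\]
We have $E^2\cdot H^2<0$ for every ample divisor $H$ on $W$. Let $X\to W$ be a resolution that is an isomorphism over the smooth locus. A general complete intersection surface in $W$ avoids the singular points. So a small ample perturbation $H'$ of the pullback of $H$ satisfies $\big(3c_2(X)-c_1^2(X)\big)\cdot H'^2<0$, although $X$ is not uniruled.
\end{example}

We expect that the ray in case \eqref{item:ray} of Theorem~\ref{thm:main} always contains a semiample class. Then $\m(X)$ would be $\bQ$-effective on every smooth threefold of general type. This is an abundance question for the foliation $\sF$. Abundance fails for foliations in general, as the tautological foliations on irreducible quotients of the polydisc show. A proof would therefore have to use the equality $\m(X)\cdot P_\sigma(K_\sF)=0$.

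\end{document}
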